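# Sharp conditions for global solvability of growth–fragmentation–coagulation equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the growth–fragmentation–coagulation equation with fragmentation rate $a(x)\gtrsim x^\gamma$ at infinity and coagulation kernel $k\lesssim 1+x^\alpha+y^\alpha$. Banasiak and Lamb proved global classical solvability for $\alpha<\gamma$ under one of two extra hypotheses. They left open whether solutions can blow up without these hypotheses. We extend their theorem to the optimal range $\alpha<\gamma+1$, with fewer initial moments and weaker extra hypotheses. We also show that blow-up does occur, even for a constant kernel. If $k=1+x^\alpha+y^\alpha$ and a large particle of size $y$ has $O(y^l)$ fragments, then global solvability for all admissible coefficients holds exactly when $\alpha<\gamma+1$ and $l\le\max\{1,2-\alpha\}$.

## 1. Setting and previous results

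We study
$$
\partial_tf=-\partial_x(rf)+Ff+K(f,f),\qquad f(0)=f_0\ge0,\qquad x>0, \tag{1}
$$
where
$$
Ff(x)=-a(x)f(x)+\int_x^\infty a(y)b(x,y)f(y)\,dy,
$$
$$
K(u,v)(x)=\frac12\int_0^xk(x-y,y)u(x-y)v(y)\,dy-\frac12\int_0^\infty k(x,y)\big(u(x)v(y)+v(x)u(y)\big)\,dy .
$$
If $1/r$ is integrable near $0$, we impose the boundary condition $(rf)(0+)=0$.

Put $w_q=1+x^q$ and $X_q=L^1((0,\infty),w_q\,dx)$, with norm $\|\cdot\|_q$. Write $M_q=\int x^qf\,dx$ and $n_q(y)=\int_0^yx^qb(x,y)\,dx$. All coefficients are measurable and nonnegative. Throughout we assume the following.

* **(H1)** $0<r(x)\le \tilde r(1+x)$ and $1/r\in L^1_{\rm loc}(0,\infty)$.
* **(H2)** $a$ is locally bounded on $[0,\infty)$, and $a(x)\ge a_0x^\gamma$ for large $x$, where $a_0,\gamma>0$.
* **(H3)** $b(x,y)=0$ for $x>y$, $\;n_1(y)=y$, $\;n_0(y)\le b_0(1+y^l)$ with $l\ge0$, and $\limsup_{y\to\infty}n_2(y)/y^2<1$.
* **(H4)** $k$ is symmetric and $k(x,y)\le k_0(1+x^\alpha+y^\alpha)$, where $\alpha\ge0$.

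Set $\ell=\max\{1,l\}$. For each $q>1$, the functions $1-z^{q-1}$ and $1-z$ are comparable on $[0,1]$. Therefore
$$
y^q-n_q(y)\ge0\ \text{ for all }y,\qquad y^q-n_q(y)\ge c_qy^q\ \text{ for large }y, \tag{2}
$$
with $c_q>0$. In particular, (H1)–(H3) are the hypotheses of Banasiak and Lamb [1].

### Previous results

The strongest global result that I know for (1) under these hypotheses is the following.

**Theorem** ([1, Theorems 3.5 and 3.6]). *Let $0<\alpha<\gamma$, $m>\ell+\alpha$ and $0\le f_0\in X_m$. Suppose that either $(n_0-1)a\le C(1+x)$ or $r\le Cx$. Then (1) has a unique global mild solution. It is classical if $f_0$ also lies in the domain of the linear generator in $X_{m-\alpha}$.*

The closing remark of [1] says that the authors have no example of blow-up in this setting. The earlier examples in [3] use a renewal boundary condition.

The related results are as follows.

* Si and Giri [10] construct global weak solutions with growth and renewal, without a lower bound on $a$. They require $k\le C(1+x)(1+y)$, $a\le C(1+x)$ and bounded $n_0$. Thus the first extra hypothesis of [1] still holds.
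* Without growth, Banasiak [2] obtains global classical solutions for $k\le C[(1+a(x))^\theta+(1+a(y))^\theta]$ with $\theta<1$. For power rates this is again $\alpha<\gamma$. Shindin [9] uses the same domination for a model with spatial diffusion. Laurençot and Walker [7] use related conditions for size diffusion.
* Without growth, strong fragmentation creates moments and prevents gelation (da Costa [5]; Escobedo, Laurençot, Mischler and Perthame [6]). The critical homogeneity $\gamma+1$ appears in [6], for kernels that grow at most linearly in each variable.

### Solutions

Apart from standard semigroup theory [8], we use one cited result.

**Generation theorem** ([1, Theorem 2.4]). *For $q>\ell$, let $G_qg=-(rg)'+Fg$. Its domain consists of those $g\in X_q$ for which $rg$ is locally absolutely continuous, $(rg)'$ and $ag$ lie in $X_q$, and the boundary condition holds when it is imposed. Then $G_q$ generates a positive $C_0$-semigroup on $X_q$.*

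These generators are restrictions of one another, so the semigroups are consistent. We denote them all by $S(t)$. Let
$$Y_p(T)=C([0,T];X_p)\cap L^1(0,T;X_{p+\alpha}).$$
A **solution** on $[0,T]$ is a nonnegative $f\in Y_p(T)$, for some $p>\ell$, such that
$$
f(t)=S(t)f_0+\int_0^tS(t-s)K(f(s),f(s))\,ds .
$$
The integral exists in $X_p$ by (5) below. A solution on $[0,T_*)$ is a solution on $[0,T]$ for every $T<T_*$. The classical solutions of [1] are solutions in this sense.

## 2. New results

**Theorem 1 (well-posedness).** *Let $\alpha<\gamma+1$, $\;m>m_*:=\ell+(\alpha-\gamma)_+$ and $0\le f_0\in X_m$.*

*(a) There is a unique maximal solution $f$, defined on an interval $[0,T_*)$. It belongs to $C([0,T_*);X_m)$, and to $C((0,T_*);X_q)$ for every $q$.*

*(b) The mass $M_1$ is nondecreasing. If $T_*<\infty$, then $M_1(t)\to\infty$ as $t\uparrow T_*$.*

*(c) If $f_0\in X_{p+\alpha}\cap D(G_p)$ for some $p>\ell$, then $f$ is a classical solution:*
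$$f\in C^1([0,T_*);X_p)\cap C([0,T_*);D(G_p)).$$
*Moreover, $f\in C^1((0,T_*);X_q)\cap C((0,T_*);D(G_q))$ for every $q>\ell$.*

**Theorem 2 (global existence).** *In Theorem 1, $T_*=\infty$ if any one of the following holds, where $\kappa,\rho$ denote positive constants.*

* *(i) $(n_0(x)-1)a(x)\le C(1+x)$.*
* *(ii) $r\le\omega$ for a positive concave function $\omega$ on $(0,\infty)$ with $\int_0^1dx/\omega(x)=\infty$.*
* *(iii) $\alpha<1$, $\;l\le2-\alpha$, and $k\ge\kappa$ on $(0,\rho)^2$.*
* *(iv) $l\le1$, and $k(x,y)\ge\kappa y^\alpha$ whenever $x<\rho$ and $y>1/\rho$.*

Cases (i) and (ii) contain the global theorem of [1]. Case (ii) also allows $r=x\log(e+1/x)$. Cases (iii) and (iv) put no further restriction on $r$ or $a$.

For example, let $l\le1$. Then (iv) covers the shear kernel $(x^{1/3}+y^{1/3})^3$ for every $\gamma>0$. It covers the differential sedimentation kernel $(x^{1/3}+y^{1/3})^2|x^{2/3}-y^{2/3}|$ for every $\gamma>1/3$.

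The next two theorems give sharpness.

**Theorem 3 (nonexistence).** *Suppose that $\alpha>1$, that $k(x,y)\ge\kappa x^\alpha$ for all $x,y$, and that*
$$\limsup_{x\to\infty}x^{1-\alpha}a(x)<\kappa\int xf_0\,dx .$$
*Then there is no solution on any interval $[0,T]$, $T>0$.*

For $a=x^\gamma$ and $k=1+x^\alpha+y^\alpha$, this excludes all nonzero data when $\alpha>\gamma+1$. It excludes all data of mass greater than $1$ when $\alpha=\gamma+1$.

For $0<d\le y$, let $b_d(x,y)=2yd^{-2}\mathbf 1_{(0,d)}(x)$. This describes $2y/d$ fragments of total mass $y$.

**Theorem 4 (blow-up).** *Let $a=x^\gamma$. In each of the following cases, (H1)–(H4) hold with $\alpha<\gamma+1$, and every nonzero solution given by Theorem 1 has $T_*<\infty$.*

*(a) $0\le\alpha<\gamma+1$, $\;l>\max\{1,2-\alpha\}$, $\;r=1$, $\;k=1+x^\alpha+y^\alpha$, and*
$$
b(x,y)=(1-\zeta)\frac6y\mathbf 1_{(y/3,\,2y/3)}(x)+\zeta\, b_d(x,y),\qquad \zeta=(1+y)^{-\gamma},\quad d=y(1+y)^{-\gamma-l}.
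$$

*(b) $\gamma>1$, $\;l>1$, $\;k=xy$ (so $\alpha=2$), $\;b=b_d$ with $d=y(1+y)^{-l}$, and $r$ is any positive concave function on $(0,\infty)$ with $\int_0^1dx/r<\infty$.*

Case (a) with $\alpha=0$ answers the question left open in [1], using a constant growth rate and a constant coagulation kernel.

Call (1) *globally solvable* if it has a global solution for every nonnegative $f_0\in\bigcap_qX_q$.

**Corollary 5.**

1. *Fix $\gamma>0$, $\alpha\ge0$, $l\ge0$ and $k=1+x^\alpha+y^\alpha$. Then (1) is globally solvable for all $r,a,b$ satisfying (H1)–(H3) if and only if*
$$\alpha<\gamma+1\quad\text{and}\quad l\le\max\{1,2-\alpha\}.$$
2. *Fix a positive concave $r$. Then (1) is globally solvable for all $a,b,k$ satisfying (H2)–(H4) with some exponents such that $\alpha<\gamma+1$ if and only if $\int_0^1dx/r=\infty$.*
3. *In Theorem 2(i), $1+x$ cannot be replaced by $(1+x)^{1+\varepsilon}$ for any $\varepsilon>0$.*

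*Proof.* In part 1, sufficiency is Theorem 2(iii) and (iv). Necessity follows from Theorem 3, with $r=1$, $a=x^\gamma$ and $b=b_y$, and from Theorem 4(a). Part 2 follows from Theorems 2(ii) and 4(b). For part 3, take $\alpha=1$ and $\gamma=l-1=\varepsilon/2$ in Theorem 4(a). ∎

Theorem 3 concerns the solution class defined above and does not exclude weak solutions that lose mass. We do not decide the case $\alpha=\gamma+1$ with small mass.

**Method.** In [1], coagulation is estimated in norm, as a perturbation of the linear part. We instead use the cancellation between its gain and loss terms, which saves one power of the size. This cancellation is familiar from weighted $L^1$ uniqueness proofs such as Stewart's [11]. Absorbing the remainder into the fragmentation term follows the idea of [5, 6]. Theorem 3 is an analogue of the instantaneous gelation results of van Dongen [12] and of Carr and da Costa [4] for pure coagulation.

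## 3. Basic estimates

Write $\Delta\phi(x,y)=\phi(x+y)-\phi(x)-\phi(y)$ and
$$
\mathcal L\phi(y)=r(y)\phi'(y)+a(y)\Big(\int_0^y\phi(x)b(x,y)\,dx-\phi(y)\Big).
$$
By Fubini's theorem,
$$
\int\phi\,K(u,v)=\frac12\iint k\,\Delta\phi\;u(x)v(y)\,dx\,dy. \tag{3}
$$
If $\phi(x)=xh(x)$, then $n_1(y)=y$ and the symmetry of $k$ give
$$
\begin{aligned}
\mathcal L\phi(y)&=r\phi'(y)+a(y)\int_0^yx\,(h(x)-h(y))\,b(x,y)\,dx,\\
\int\phi\,K(f,f)&=\iint k\,x\,(h(x+y)-h(x))\,f(x)f(y)\,dx\,dy .
\end{aligned}\tag{4}
$$
Since $k(x,y)w_p(x+y)\le Cw_{p+\alpha}(\max\{x,y\})$, we have
$$
\|K(u,v)\|_p\le C\big(\|u\|_{p+\alpha}\|v\|_0+\|u\|_0\|v\|_{p+\alpha}\big). \tag{5}
$$

Put $\mathcal D_q(g)=\|(1+a)g\|_q$. By (H2), $\|g\|_{q+\gamma}\le C\mathcal D_q(g)$. For $q>\ell$, (H1)–(H3) and (2) give $\delta_q>0$ such that
$$
\mathcal Lw_q=qry^{q-1}+a\big(n_0-1-(y^q-n_q)\big)\le C_qw_q-2\delta_q(1+a)w_q. \tag{6}
$$

We say that $g$ *has source* $H$ if $g(t)=S(t)g(0)+\int_0^tS(t-s)H(s)\,ds$. Differential inequalities below hold almost everywhere in time.

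**Lemma 6.** *Let $q>\ell$ and $g(0)\in X_q$, and let $g$ have source $H\in L^1(0,T;X_q)$. Then $\mathcal D_q(g)\in L^1(0,T)$ and $\|g\|_q$ is absolutely continuous. There is a measurable $\chi(t,x)$ with $|\chi|\le1$ and $\chi g=|g|$ such that*
$$
\frac d{dt}\|g\|_q+2\delta_q\mathcal D_q(g)\le C_q\|g\|_q+\int w_q\chi H. \tag{7}
$$
*If $\phi$ is locally Lipschitz on $[0,T]\times[0,\infty)$ and $|\phi|+|\partial_t\phi|+(1+x)|\partial_x\phi|\le Cw_q$, then $\int\phi g$ is absolutely continuous and*
$$
\frac d{dt}\int\phi g=\int(\partial_t\phi+\mathcal L\phi)\,g+\int\phi H. \tag{8}
$$

*Proof.* Let $v\in D(G_q)$. Since $(rv)'$ is integrable, $rv$ has a limit at $0$. This limit is zero, either by the boundary condition or because $v$ is integrable near $0$ and $1/r$ is not. Also $\liminf_{x\to\infty}w_qr|v|=0$, by (H1) and $v\in X_q$. Integration by parts therefore gives
$$
-\int\phi\,(rv)'=\int r\,\partial_x\phi\;v,\qquad -\int w_q\operatorname{sgn}(v)(rv)'=-\int w_q|rv|'=\int rw_q'|v|.
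$$
Moreover, $\|Fv\|_q\le C\mathcal D_q(v)$ and $|\mathcal L\phi|\le C(1+a)w_q$.

First suppose that $g(0)\in D(G_q)$ and $H\in C^1([0,T];X_q)$. Then $g$ is a classical solution of $g'=G_qg+H$, so (8) holds. With $\chi=\operatorname{sgn}g$ we also have
$$
\|g(t)\|_q=\|g(0)\|_q+\int_0^t\!\!\int\big(rw_q'|g|+w_q\chi\,(Fg+H)\big). \tag{9}
$$
Whenever $|\chi|\le1$ and $\chi g=|g|$,
$$\int\big(rw_q'|g|+w_q\chi Fg\big)\le\int(\mathcal Lw_q)|g|.$$
Thus (9) and (6) imply (7). Gronwall's lemma then gives
$$
\sup_{[0,T]}\|g\|_q+\int_0^T\mathcal D_q(g)\le C_T\big(\|g(0)\|_q+\|H\|_{L^1(0,T;X_q)}\big).
$$

For general data, approximate $g(0)$ and $H$ by regular data. Applied to differences, the last estimate shows that the approximations $g_j$ converge to $g$ in $C([0,T];X_q)$, and that $\int_0^T\mathcal D_q(g_j-g)\to0$. Along a subsequence, $\operatorname{sgn}g_j$ converges weak-$*$ in $L^\infty$ to some $\chi$, which satisfies $|\chi|\le1$ and $\chi g=|g|$. Hence (9) and the integrated form of (8) pass to the limit, and (7) follows as before. ∎

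Taking $\phi=x$ shows that every solution satisfies
$$
M_1'=\int rf\,dx\ge0. \tag{10}
$$

For the rest of this section assume $\sigma:=\gamma+1-\alpha>0$, and put $\nu=1+(\alpha-1)_+/\sigma$. For $\varepsilon>0$ and $\lambda\ge1$,
$$
\lambda(1+y)^{\alpha-1}\le\varepsilon(1+a(y))+C_\varepsilon\lambda^\nu\,\mathbf 1_{\{1+y\le C_\varepsilon\lambda^{1/\sigma}\}}. \tag{11}
$$
Indeed, the left side is at most $C\lambda(1+y)^{-\sigma}(1+a(y))$. This is bounded by the first term on the right unless $1+y\le(C\lambda/\varepsilon)^{1/\sigma}$. In that case the left side is at most $C_\varepsilon\lambda^\nu$.

The constants in the next two lemmas depend on $k$ only through $k_0$ and $\alpha$.

**Lemma 7 (stability).** *Let $p>\ell$ and $u,g\in Y_p(T)$ with $u\ge0$. Suppose that $g$ has source $K(u,g)+E$, where $E\in L^1(0,T;X_p)$. Then*
$$
\sup_{[0,T]}\|g\|_p+\int_0^T\mathcal D_p(g)\le C\big(\|g(0)\|_p+\|E\|_{L^1(0,T;X_p)}\big).
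$$
*The constant is uniform when $T$ and $\|u\|_{Y_p(T)}$ are bounded.*

*Proof.* Take $\chi$ from Lemma 6. By (3) and $\chi g=|g|$,
$$
\int w_p\chi K(u,g)\le\frac12\iint k\,\big[w_p(x+y)-w_p(y)+w_p(x)\big]\,u(x)|g(y)|\,dx\,dy .
$$
For $x\le y$ the bracket is at most $1+Cxy^{p-1}$. Its product with $k$ is then at most $C(1+x)(1+y)^{\alpha-1}w_p(y)$. For $x>y$ the product is at most $Cw_{p+\alpha}(x)$. By (11) with $\lambda=1+\|u\|_1$,
$$
\int w_p\chi K(u,g)\le\delta_p\mathcal D_p(g)+C\big((1+\|u\|_1)^\nu+\|u\|_{p+\alpha}\big)\|g\|_p .
$$
The coefficient of $\|g\|_p$ is integrable in time. Insert this in (7) and apply Gronwall's lemma. ∎

For $q>1$ and $x\le y$ we have $(x+y)^q-x^q-y^q\le C xy^{q-1}$. Hence, for $f\ge0$,
$$
\int K(f,f)\le0,\qquad \int x^qK(f,f)\le CM_1\int y^{q-1}(1+y)^\alpha f(y)\,dy. \tag{12}
$$

**Lemma 8 (moments).** *Let $q>\ell$, and let $0\le f\in C([0,T];X_q)$ have source $K(f,f)\in L^1(0,T;X_q)$. Then*
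$$
\frac d{dt}\|f\|_q+\delta_q\mathcal D_q(f)\le C(1+M_1)^\nu\|f\|_q. \tag{13}
$$
*If also $q\ge2$, there is an exponent $N_q$ such that*
$$
\frac d{dt}\|f\|_q\le C\|f\|_q+C(1+M_1)^{N_q}. \tag{14}
$$

*Proof.* Use (8) with $\phi=w_q$, together with (6) and (12). Apply (11) with $\lambda=1+M_1$, noting that $y^{q-1}(1+y)\le2w_q(y)$. This gives
$$
\frac d{dt}\|f\|_q+\delta_q\mathcal D_q(f)\le C\|f\|_q+C\lambda^\nu\int_{\{1+y\le C\lambda^{1/\sigma}\}}y^{q-1}(1+y)f\,dy .
$$
The last integral is at most $2\|f\|_q$, which proves (13). If $q\ge2$, it is also at most $C\lambda^{(q-1)/\sigma}M_1$, which proves (14). ∎

## 4. Proof of Theorem 1

**Uniqueness.** The difference of two solutions $f,\tilde f$ has source $K(f+\tilde f,f-\tilde f)$. Lemma 7, with the smaller of their two exponents $p$, gives uniqueness.

**Local existence.** Let $k_n=\min\{k,n\}$. The corresponding bilinear operator $K_n$ is bounded on $X_m$. Picard iteration gives a local mild solution $f_n$ with datum $f_0$, which continues as long as its $X_m$ norm stays bounded.

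This solution is nonnegative. Indeed, on a ball of radius $R$ one may iterate with the positive semigroup $e^{-nRt}S(t)$ and the nonlinearity $K_n(f,f)+nRf$, which is nonnegative for nonnegative $f$ in that ball.

Apply (13) with $q=m$, using $M_1\le\|f_n\|_m$. We obtain $\tau>0$ and $C$, depending on $f_0$ only through a bound for $\|f_0\|_m$, such that for all $n$
$$
\sup_{[0,\tau]}\|f_n\|_m+\int_0^\tau\|f_n\|_{m+\gamma}\le C. \tag{15}
$$
Choose $p$ with $\ell<p<m-(\alpha-\gamma)_+$. Then $p<m$ and $p+\alpha<m+\gamma$, so $(f_n)$ is bounded in $Y_p(\tau)$.

For $j>n$, the difference $f_j-f_n$ has source
$$K_n(f_j+f_n,f_j-f_n)+E_{n,j},\qquad E_{n,j}=(K_j-K_n)(f_j,f_j).$$
There are numbers $R_n\to\infty$ such that $k=k_n$ on $(0,R_n)^2$. As in (5),
$$
\|E_{n,j}\|_p\le C\|f_j\|_0\int_{R_n}^\infty w_{p+\alpha}f_j\le CR_n^{\,p+\alpha-m-\gamma}\|f_j\|_0\|f_j\|_{m+\gamma}.
$$
By Lemma 7, $(f_n)$ is Cauchy in $C([0,\tau];X_p)$. Interpolating with (15), we find that it converges in $Y_p(\tau)$ to some $f\ge0$.

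The bound just used also applies to $(K-K_n)(f_n,f_n)$. Together with (5), it gives $K_n(f_n,f_n)\to K(f,f)$ in $L^1(0,\tau;X_p)$. Thus $f$ is a solution.

Integrate (13) for $f_n$, and use Fatou's lemma and the uniform convergence of the masses. With $q=m$, $s=0$ and $t\le\tau$, we get
$$
\|f(t)\|_q+\delta_q\int_s^t\mathcal D_q(f)\le\|f(s)\|_q\exp\Big(C\int_s^t(1+M_1)^\nu\Big). \tag{16}
$$

**Continuation.** By uniqueness there is a maximal solution, on some interval $[0,T_*)$. We claim that (16) holds for all $t\in[s,T_*)$ whenever $q>m_*$ and $f(s)\in X_q$.

Fix $T<T_*$ and apply the local construction in $X_q$ repeatedly, starting at time $s$. By uniqueness each piece coincides with $f$, and the estimates (16) on consecutive pieces combine. Since $M_1$ is bounded on $[0,T]$, the $X_q$ norms stay bounded. Hence the step length is bounded below, and the claim follows.

If $T_*<\infty$ and $M_1$ were bounded, then (16) would bound $\|f\|_m$, and the solution would extend past $T_*$. With (10), this proves (b).

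**Higher moments.** By (16), $f(s)\in X_{m+\gamma}$ for almost every $s$. Restarting at such times and iterating shows that $f$ is locally bounded on $(0,T_*)$ in every $X_q$. By interpolation it is continuous there in every $X_q$.

As $t\downarrow0$, we have $f(t)\to f_0$ in $L^1$, and (16) gives $\limsup\|f(t)\|_m\le\|f_0\|_m$. By Scheffé's lemma, $f(t)\to f_0$ in $X_m$. This proves (a).

**Classical regularity.** Let $f_0$ be as in (c). By (a), $f\in C([0,T_*);X_{p+\alpha})$, so $K(f,f)$ is continuous in $X_p$. Fix $T<T_*$. For small $h>0$ put $f^h=f(\cdot+h)$ and $g_h=(f^h-f)/h$. Duhamel's formula gives
$$g_h(0)\to G_pf_0+K(f_0,f_0)\quad\text{in }X_p .$$
The function $g_h$ has source $K(f^h+f,g_h)$. By Lemma 7 it is bounded, uniformly in $h$, in $C([0,T];X_p)\cap L^1(0,T;X_{p+\gamma})$.

Write its source as $K(2f,g_h)+E_h$, where $E_h=h^{-1}K(f^h-f,f^h-f)$. By (5),
$$
\|E_h\|_p\le C\|f^h-f\|_{p+\alpha}\|g_h\|_0\to0
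$$
uniformly on $[0,T]$. Lemma 7, applied to $g_h-g_{h'}$ with $u=2f$, shows that $g_h$ converges in $C([0,T];X_p)$. Hence $f\in C^1([0,T];X_p)$.

Let $0<s<s'<T$. The integral bound on $g_h$ gives times $s_h\in(s,s')$ at which $\|g_h(s_h)\|_{p+\gamma}$ is bounded uniformly in $h$. By (a), Lemma 7 applies on $[s_h,T]$ with exponent $p+\gamma$. It bounds $g_h$ in $C([s',T];X_{p+\gamma})\cap L^1(s',T;X_{p+2\gamma})$.

Iterating, $g_h$ is bounded in $C([s,T];X_q)$ for every $s>0$ and every $q$. By interpolation it converges in each of these spaces. So $f\in C^1((0,T_*);X_q)$.

Finally,
$$
\frac{S(h)-I}{h}f(t)=g_h(t)-\frac1h\int_t^{t+h}S(t+h-s)K(f,f)(s)\,ds\longrightarrow f'(t)-K(f,f)(t).
$$
The convergence holds in $X_p$ for $t\ge0$, and in every $X_q$ with $q>\ell$ for $t>0$. The limit is continuous in $t$. This proves (c). ∎

## 5. Proof of Theorem 2

Suppose that $T_*<\infty$. After moving the initial time forward, we may assume that $f\in C([0,T_*);X_q)$ for all $q$. Constants may now depend on $T_*$ and $f(0)$. By Theorem 1(b), it suffices to bound $M_1$.

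The function $\mu=2+M_1$ is nondecreasing. Therefore (14) gives, for each $q$, an exponent $N\ge1$ such that
$$
\|f(t)\|_q\le C\mu(t)^N\qquad(0\le t<T_*). \tag{17}
$$

**Case (i).** Here $\mathcal L(1+x)\le C(1+x)$. So $(M_0+M_1)'\le C(M_0+M_1)$, and $M_1$ is bounded.

**Case (ii).** A positive concave function $\omega$ on $(0,\infty)$ is nondecreasing, and $\omega(x)/x$ is nonincreasing. Hence $\omega(x)\le\omega(u)(1+x/u)$ for all $x,u>0$.

Choose $N$ with $M_0\le C\mu^N$ and put $u=\mu^{-N}$. By (10),
$$\mu'\le\omega(u)(M_0+\mu/u)\le C\omega(u)\mu^{N+1}.$$
Thus $-u'\le C\omega(u)$, and so $\int_{u(t)}^{u(0)}dx/\omega(x)\le CT_*$. It follows that $u$ stays away from $0$, so $\mu$ is bounded.

In the remaining cases we may assume $\rho<1$. Put $U=\int_0^\rho f$, so that $M_0\le U+M_1/\rho$.

**Case (iii).** Let $q=2-\alpha>1$ and $\phi=1+Ax^q$. Since $l\le q$, (2) allows us to fix $A$ so large that $n_0-1-A(y^q-n_q)\le0$ for large $y$. Then $\mathcal L\phi\le C\phi$.

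Put $V=\int\phi f$. We have $\int K(f,f)\le-\kappa U^2/2$ and $y^{q-1}(1+y)^\alpha\le1+y$. By (12) and Young's inequality,
$$
V'\le CV-\frac\kappa2U^2+CM_1(M_0+M_1)\le CV-\frac\kappa4U^2+CM_1^2 .
$$
Multiplying by $e^{-Ct}$ and integrating gives $\int_0^tU^2\le C+C\int_0^tM_1^2$. By (10), $M_1'\le C(U+M_1)$. Therefore
$$
M_1(t)^2\le C+C\int_0^t(U^2+M_1^2)\le C+C\int_0^tM_1^2 ,
$$
and Gronwall's lemma bounds $M_1$.

**Case (iv).** Put $R=1/\rho$, $\;h(x)=\log_+(x/(2R))$ and $\psi=xh$. For $y\ge2eR$ and $x\le y$,
$$h(y)-h(x)\ge\min\{1,\log(y/x)\}\ge1-x/y .$$
By (4) and (2), the fragmentation part of $\mathcal L\psi$ is nonpositive, and it is at most $-c_2\,a(y)\,y$ for large $y$. Since $l\le1$, we can fix $A$ so large that $\phi=1+x+A\psi$ satisfies $\mathcal L\phi\le C\phi$. Put
$$V=\int\phi f,\qquad W=\int_R^\infty y^\alpha f .$$

The lower bound on $k$ gives $\int K(f,f)\le-\kappa UW$. For $x\le y$ we have
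$$\Delta\psi(x,y)\le\psi(x+y)-\psi(y)\le x(1+\log y)\mathbf 1_{\{y>R\}}.$$
By (17), choose $N$ with $M_2+M_{1+\alpha}\le C\mu^N$. Using $\log_+y\le N\log\mu+y\mu^{-N}$, we obtain
$$
\int\psi K(f,f)\le CM_1\int_R^\infty y^\alpha(1+\log y)f\le C\mu\,(W\log\mu+1),\qquad \int\psi f\le C\mu\log\mu .
$$
Consequently
$$
V\le U+C\mu\log\mu,\qquad V'\le CV+C\mu+W\,(C\mu\log\mu-\kappa U).
$$
So there is a constant $B$ such that $V'\le CV$ wherever $V>B\mu\log\mu$.

Integrate from the last time in $[0,t]$ at which $V\le B\mu\log\mu$, or from $0$ if there is no such time. Since $\mu$ is nondecreasing,
$$V(t)\le e^{CT_*}\max\{V(0),\,B\mu(t)\log\mu(t)\}.$$
Thus $\mu'\le\tilde rV\le C\mu\log\mu$, and $\mu$ is bounded. ∎

## 6. Proof of Theorem 3

Suppose that $f$ is a solution on $[0,T]$. Then $M_{1+\alpha}\in L^1(0,T)$, and $M_1(t)\ge M_1(0)>0$ by (10). Choose $c,z_0>0$ such that
$$\kappa M_1(0)x^\alpha-xa(x)\ge cx^\alpha\qquad(x\ge z_0).$$
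Enlarge $z_0$ so that the solution of $z'=cz^\alpha$ starting from $z_0$ blows up after a time $t_1\le T/2$.

Fix $t_0\in[0,T/2]$, and let $z$ solve this equation with $z(t_0)=z_0$. For $t_0\le t<t_0+t_1$ put
$$\phi(t,x)=x\,(x-z(t))_+,\qquad J(t)=\int\phi(t,x)f(t,x)\,dx .$$

The integrated form of (8) holds for this $\phi$. To see this, apply (8) to $\phi_j=x\min\{(x-z)_+,j\}$. On compact time intervals, uniformly in $j$,
$$|\partial_t\phi_j|\le Cx,\qquad|\mathcal L\phi_j|\le2xr+x^2a\le Cw_{1+\alpha},\qquad0\le\Delta\phi_j\le2xy .$$
Since $f\in L^1(0,T;X_{1+\alpha})$ and $M_1$ is bounded, the time integrals converge by dominated convergence. The endpoint terms converge by monotone convergence.

By (4),
$$
\partial_t\phi+\mathcal L\phi\ge-x\,(z'+xa(x))\mathbf 1_{\{x>z\}},\qquad\int\phi K(f,f)\ge\kappa M_1\int_z^\infty x^{1+\alpha}f .
$$
The right side of (8) is therefore at least $c\int_z^\infty x(x^\alpha-z^\alpha)f\ge0$. Hence
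$$J(t_0)\le J(t)\le z(t)^{1-\alpha}M_{1+\alpha}(t).$$
But $\int_{t_0}^{t_0+t_1}z^{\alpha-1}dt=c^{-1}\int_{z_0}^\infty dz/z=\infty$, whereas $M_{1+\alpha}$ is integrable. So $J(t_0)=0$.

Thus $f(t)$ vanishes on $(z_0,\infty)$ for every $t\in[0,T/2]$. Let $z_*$ be the least number with this property. It is positive because $f_0\ne0$. The test function $(x-z_*)_+$ in (8) gives
$$\int_0^{T/2}\!\!\iint k(x,y)\,(x+y-z_*)_+\,f(x)f(y)\,dx\,dy\,dt=0 .$$
Since $k>0$, the function $f(t)$ vanishes on $(z_*/2,\infty)$ for almost every $t\le T/2$. By continuity this holds for every such $t$, contradicting the choice of $z_*$. ∎

## 7. Proof of Theorem 4

In both cases $n_1(y)=y$, and for large $y$ all fragments have size at most $2y/3$. In case (a), $n_0=2(1-\zeta)+2(1+y)^l$. In case (b), $n_0=2(1+y)^l$. So (H3) holds. Concavity of $r$ gives (H1), and (H2) and (H4) are clear.

Suppose that a nonzero solution is global. After moving the initial time forward, we may assume that $f\in C([0,\infty);X_q)$ for all $q$.

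### Reduction to doubling times

We first show that $M_1\to\infty$. Otherwise $M_1$ is bounded. Then (8), (2), (12) and $1+\alpha<2+\gamma$ give
$$
M_2'\le\int\big(C(y+y^2+y^{1+\alpha})-c_2y^{2+\gamma}\big)f\le CM_1-M_2 .
$$
So $M_2$ is bounded, and there is $R$ such that $\int_0^Rxf\ge M_1(0)/2$ at all times. Since $r(x)/x$ is nonincreasing, (10) gives $M_1'\ge r(R)M_1(0)/(2R)>0$. This contradicts the boundedness of $M_1$.

In this section $\mu$ denotes a large parameter. Let $I$ be the time interval on which $\mu\le M_1\le2\mu$, and let $\tau=\tau(\mu)$ be its length. By (10),
$$
\int_I\int rf\,dx\,dt=\mu. \tag{18}
$$
The intervals with $\mu=2^j$, for all large $j$, cover a half-line. We obtain a contradiction by proving that $\sum_j\tau(2^j)<\infty$. Constants below do not depend on $\mu$.

### Case (a)

Put $\sigma=\gamma+1-\alpha$ and $\beta=\max\{1,\alpha\}$. The hypothesis on $l$ is equivalent to $\gamma+l-\beta>\sigma$. Also $(1-\alpha)_+<\sigma$. Fix $\eta\in(0,1)$ such that
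$$
(1-\alpha)_+<(1-\eta)\sigma,\qquad\gamma+l-\beta>(1+2\eta)\sigma. \tag{19}
$$
We have $k\ge\kappa(1+x+y)^\alpha$ with $\kappa=3^{-\alpha}$. Set
$$C_0=3^\alpha6^\sigma,\qquad\theta=\frac{\kappa}{64C_0},\qquad L=(\theta\mu)^{1/\sigma}.$$

*Step 1: coagulation moves mass above size $L$.* Let
$$h(x)=\int_{\min\{x,2L\}}^{2L}(1+s)^{-\alpha}ds,\qquad\phi=xh,\qquad P=\int_0^Lxf .$$
By (19), for large $\mu$,
$$h(0)\le(1+2L)^{(1-\alpha)_+}\log(1+2L)\le\mu^{1-\eta}.$$

The function $h$ is nonincreasing, and $h(x)-h(x+y)\ge y(1+x+y)^{-\alpha}$ for $x,y\le L$. So (4) gives $\int\phi K(f,f)\le-\kappa P^2$.

Next, $\phi'\le h(0)$, $\;y^\gamma\zeta\le1$, and $h(y/3)-h(y)\le3^\alpha y^{1-\alpha}\mathbf 1_{\{y<6L\}}$. By (4),
$$
\mathcal L\phi(y)\le h(0)+y^{\gamma+1}\big(\zeta h(0)+h(y/3)-h(y)\big)\le h(0)(1+y)+C_0\theta\mu\,y .
$$
Integrate (8) over $I$. We have $0\le\int\phi f\le2\mu h(0)$, and $\int_IM_0=\mu$ by (18). Therefore
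$$\kappa\int_IP^2\le\mu^{2-\eta}(3+2\tau)+2C_0\theta\mu^2\tau .$$
By the choice of $\theta$, the set $I_1=\{t\in I:P>\mu/2\}$ satisfies, for large $\mu$,
$$|I_1|\le C\mu^{-\eta}+\tau/4. \tag{20}$$
On $I\setminus I_1$ the mass above size $L$ is at least $\mu/2$. Hence, on that set,
$$Z:=M_{\gamma+l}\ge Z_*:=\tfrac12\mu L^{\gamma+l-1}.$$

*Step 2: fragmentation then produces many particles.* Since $n_0-1\ge y^l$ and $M_\alpha\le M_0+M_\beta$,
$$M_0'\ge Z-\tfrac12M_0^2-M_0M_\alpha\ge Z-2M_0^2-M_0M_\beta .$$
Splitting the integral defining $M_\beta$ at $L$ gives, on $I$,
$$M_\beta\le2\mu L^{\beta-1}+L^{\beta-\gamma-l}Z=L^{\beta-\gamma-l}(4Z_*+Z).$$
Let $B=\mu^{1+\eta}$. By (19), both $BL^{\beta-\gamma-l}$ and $B^2/Z_*$ tend to $0$ as $\mu\to\infty$. Hence, for large $\mu$,
$$M_0'\ge Z/2-Z_*/8\qquad\text{on }\{t\in I:M_0<B\}.$$

By (18), the set $I_2=\{t\in I:M_0\ge B\}$ has measure at most $\mu^{-\eta}$. Almost everywhere on $I$,
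$$\frac d{dt}\min\{M_0,B\}\ge\frac{Z_*}2\mathbf 1_{I\setminus(I_1\cup I_2)}-\frac{Z_*}8 .$$
Integrating and using (20) gives $B\ge Z_*(\tau/4-C\mu^{-\eta})$. Since $B/Z_*\le1/B\le\mu^{-\eta}$, we conclude that
$$\tau(\mu)\le C\mu^{-\eta}.$$
This is summable over $\mu=2^j$.

### Case (b)

Fix $\eta>0$ with $2\eta\gamma/(l-1)<1-2\eta$. Put
$$\varepsilon=\mu^{-2\eta},\qquad y_*=(3/\varepsilon)^{1/(l-1)}.$$
For large $\mu$ we have $y_*\ge3\varepsilon$ and $y_*^\gamma\le\varepsilon\mu$. Use the test function
$$\phi=xh,\qquad h(x)=\frac{2\varepsilon}{\varepsilon+x}-\frac1{1+x}.$$
It satisfies $|\phi|\le2x$ and $\phi'\ge-1$.

For $x\le y$ we always have $h(x)-h(y)\ge-1$. If $y\ge y_*$, every fragment has size $x\le y^{1-l}\le\varepsilon/3$, and then
$$h(x)-h(y)\ge2\big(\tfrac34-\tfrac14\big)-1=0.$$
Thus (4) gives $\mathcal L\phi(y)\ge-r(y)-y_*^\gamma y\ge-r(y)-\varepsilon\mu y$.

The function $\varepsilon x/(\varepsilon+x)$ is increasing and at most $\varepsilon$, so applying $\Delta$ to it gives at least $-\varepsilon$. Also
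$$
\frac x{1+x}+\frac y{1+y}-\frac{x+y}{1+x+y}=\frac{xy\,(2+x+y)}{(1+x)(1+y)(1+x+y)}\ge\frac{xy}{(1+x)(1+y)} .
$$
Since $k=xy$, (3) yields
$$\int\phi K(f,f)\ge\tfrac12Q^2-\varepsilon M_1^2,\qquad Q:=\int\frac{x^2}{1+x}f\,dx .$$
Integrating (8) over $I$ and using (18), we get
$$\tfrac12\int_IQ^2\le9\mu+6\varepsilon\mu^2\tau .$$

Suppose that $\tau\ge(\varepsilon\mu)^{-1}=\mu^{2\eta-1}$. Then $\int_IQ^2\le30\varepsilon\mu^2\tau$, and the Cauchy–Schwarz inequality gives $\int_IQ\le6\mu^{1-\eta}\tau$.

Let $s=24\mu^{-\eta}$, which is at most $1$ for large $\mu$. Then $\int_s^\infty xf\le2Q/s$, so $\int_I\int_s^\infty xf\le\mu\tau/2$. Since $M_1\ge\mu$ on $I$ and $r(x)/x$ is nonincreasing, (18) gives
$$\mu\ge\frac{r(s)}s\int_I\int_0^sxf\ge\frac{r(s)}s\cdot\frac{\mu\tau}2 .$$

Whether or not $\tau\ge\mu^{2\eta-1}$, we have therefore shown that
$$\tau(2^j)\le2^{-(1-2\eta)j}+\frac{2s_j}{r(s_j)},\qquad s_j=24\cdot2^{-\eta j}.$$
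Because $r$ is nondecreasing,
$$(1-2^{-\eta})\frac{s_j}{r(s_j)}\le\int_{s_{j+1}}^{s_j}\frac{dx}{r(x)}.$$
Since $\int_0^1dx/r<\infty$, the series $\sum_j\tau(2^j)$ converges. This is the required contradiction. ∎
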